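\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainresult}{Main Result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tf}{t_{\mathrm f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dv}{\operatorname{div}_{\mu}}
\allowdisplaybreaks

\begin{document}

\title[Finite-time stabilization by one bilinear control]{Finite-time input-to-state stabilization of the Fokker--Planck equation by one bilinear control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
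We show that, in every space dimension $n\ge2$, one bounded scalar control in the potential steers the Fokker--Planck equation exactly to its stationary distribution, although the linearized system is never null controllable. The shape of the control potential can be taken arbitrarily close to any prescribed smooth one. This yields a feedback for which the transient term of the ISS and integral ISS estimates vanishes in finite time.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Input-to-state stability} (ISS) bounds the state of a system by a transient, which depends on the initial value, and a gain, which depends on the input:
\begin{equation}\label{eq:ISS}
\|x(t)\|\le\beta(\|x_0\|,t)+\gamma(\|u\|_{L^\infty(0,t)}),\qquad \beta\in\mathcal{KL},\ \gamma\in\mathcal K.
\end{equation}
For \emph{integral ISS} the gain has the form $\gamma_1(\int_0^t\gamma_2(|u(s)|)\dd s)$. Both notions are due to Sontag \cite{So89,So98}; see \cite{MP} for the infinite-dimensional theory. It is by now well understood when such estimates hold. For linear systems they are governed by admissibility \cite{JNPS}, and they have recently been shown to be equivalent \cite{APS}. Exponentially stable bilinear systems are integral ISS if the control operators are bounded \cite{MI} or, by the work of Hosfeld, Jacob and Schwenninger \cite{HJS}, Orlicz admissible.

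The application in \cite{HJS} is the Fokker--Planck equation
\begin{equation}\label{eq:FP}
\begin{aligned}
\partial_t\rho&=\Delta\rho+\nabla\cdot(\rho\nabla V)&&\text{in }\Omega\subset\R^n,\qquad V(x,t)=W(x)+u(t)\alpha(x),\\
0&=(\nabla\rho+\rho\nabla V)\cdot\vec n&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with one scalar input $u$ and a fixed shape function $\alpha$. In this model, studied by Breiten, Kunisch and Pfeiffer \cite{BKP}, the purpose of the input is to accelerate the convergence to the stationary distribution $\rho_\infty\propto\e^{-W}$. The transient in \cite{HJS} decays exponentially, and the feedback laws of \cite{BKP} improve the rate near $\rho_\infty$. One would like to know how far this can go. Can a single input remove the transient altogether?

This requires exact controllability to $\rho_\infty$. In one space dimension, exact controllability to the ground state was proved by Alabau-Boussouira, Cannarsa and Urbani for bilinear heat equations \cite{ACU1} and for Fokker--Planck equations \cite{ACU2}. Extensions to weaker spectral gap conditions are given in \cite{CDU,BD}. These results start from the null controllability of the linearized system. For \eqref{eq:FP} with $n\ge2$ this property fails for every $\alpha$, by the classical M\"untz obstruction (Proposition \ref{prop:muntz}). In higher dimensions, Duprez and Lissy \cite{DL} obtain local exact controllability with drifts that depend on both space and time. Duca, Pozzoli and Urbani \cite{DPU} treat bilinear heat equations on tori with several scalar inputs, and obtain approximate controllability for all $n$ and exact controllability for $n=1$.

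In this article we answer the question for all $n\ge2$.

\begin{mainresult}[Theorem \ref{thm:FP} and Corollary \ref{cor:ISS}]
Let $n\ge2$ and $0<\sigma<1$. Every smooth shape function with vanishing normal derivative can be approximated in $C^{1,\sigma}$ by shape functions $\alpha$ with the following properties. All probability densities can be steered exactly to $\rho_\infty$ in a common finite time by inputs with any prescribed bound, and densities close enough to $\rho_\infty$ can be steered there in any prescribed time. A bounded sampled feedback makes \eqref{eq:FP} ISS and integral ISS, with a transient that vanishes in finite time.
\end{mainresult}

The shape function is constructed for this purpose and depends on $\Omega$ and $W$. We do not claim the result for every $\alpha$, and our construction stops just short of the $H^2$-regularity assumed in \cite{HJS}.

In Section \ref{sec:abstract} we reduce null controllability of an abstract bilinear system to the existence of short pulses which leave the equilibrium in place but act nontrivially on nearby states. The main difficulty with a single input is that the quadratic effect of a pulse does not change sign with the input, and no second input is available to cancel it. In Section \ref{sec:FP} we cancel it by the choice of $\alpha$, for infinitely many pulses at once, through a fixed point argument. Products of $2n$ pulses then reach the directions which the linearization misses.

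We borrow several ideas. Linearizing along loops is Coron's return method \cite{Co}, and alternating control of low modes with free decay goes back to Lebeau and Robbiano \cite{LR}; see also \cite{Ma}. Beauchard and Marbach \cite{BM} showed that quadratic terms can recover lost directions for scalar-input parabolic equations in one dimension. The effect of a finely oscillating potential in Lemma \ref{lem:pulse} is the second-order part of the formula of Lifson and Jackson \cite{LJ}. The determinant argument in Theorem \ref{thm:abstract} is known from sequential estimation \cite{AYPS}.

\section{Null controllability for bilinear systems}\label{sec:abstract}

\subsection{System class and notions}

We consider single-input systems
\begin{equation}\label{eq:sys}\tag{$\Sigma(A,B,b)$}
\dot y(t)=Ay(t)+u(t)\big(By(t)+b\big),\qquad y(0)=y_0,
\end{equation}
where
\begin{itemize}
\item $X$ is a real Hilbert space and $A$ is self-adjoint with an orthonormal basis of eigenvectors, $Ae_k=-\lambda_ke_k$, where $0<\lambda_1\le\lambda_2\le\dots$;
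\item $ck^{2/n}\le\lambda_k\le Ck^{2/n}$ for some integer $n\ge2$ and some $c,C>0$;
\item $B\in L(X,X_{-1/2})$ and $b\in X_{-1/2}$, where $X_{-1/2}$ is the dual of $X_{1/2}=D((-A)^{1/2})$ with pivot space $X$;
\item the input $u\in L^2_{\rm loc}(0,\infty)$ is real-valued.
\end{itemize}
This is a special case of the class in \cite{HJS}. We write $T(t)=\e^{tA}$, denote the mild solution by $y(t;y_0,u)$, and let $U_u(t)$ be the solution operator of $\dot y=Ay+uBy$ on $[0,t]$. Further, $V_d=\operatorname{span}\{e_1,\dots,e_d\}$ and $P_d$ is the orthogonal projection onto $V_d$. Some standard estimates are collected in the Appendix.

\begin{definition}
System \ref{eq:sys} is \emph{small-time locally null controllable} if for all $\tf,\eta>0$ there is $r>0$ such that for every $\|y_0\|\le r$ there is $u\in C([0,\tf])$ with $|u|\le\eta$ and $y(\tf;y_0,u)=0$.
\end{definition}

We fix $m=2n$ and work with a sequence of scales. For integers $\ell\ge n$ let
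\[
M=\ell!,\qquad K=\e^{M^2},\qquad N=K^{\ell},\qquad d=(M/n)^m .
\]
The index $\ell$ is shown only when several scales occur. All asymptotic notation refers to $\ell\to\infty$ and is uniform in the unit vectors, indices and parameters involved. If a bound is stated for derivatives of every order, its constants may depend on the order. By $O(K^{-\infty})$ we mean $O(K^{-j})$ for every $j$. Note that
\begin{equation}\label{eq:scales}
\begin{gathered}
M^M,\ d,\ \lambda_d,\ \log N,\ N_{\ell-1}\le K^{o(1)},\qquad \lambda_{d+1}\ge cM^4,\\
N^{-1}=O(K^{-\infty}),\qquad K_{\ell+1}^{-1}=O(N^{-\infty}).
\end{gathered}
\end{equation}

\begin{definition}\label{def:pulse}
System \ref{eq:sys} satisfies the \emph{pulse condition} if for all large $\ell$ there are $\tau\in(0,K^{-1}]$, $\delta\ge N^{-15}$ and $p\in C([0,\tau])$ with $p(0)=p(\tau)=0$ such that the following holds.
\begin{enumerate}[label=(P\arabic*)]
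\item $\|p\|_\infty\le N^{-5}$ and $\|y(\tau;0,p)\|\le\e^{-K/2}$.
\item The operator $E=\delta^{-1}(U_p(\tau)-T(\tau))$ satisfies $\|E\|\le K^{O(1)}$. For every unit vector $\varphi\in V_d$ there are $t_0,\dots,t_m\in[K^{-2m},K^{-1}]$ with
\[
|\langle T(t_0)ET(t_1)E\cdots ET(t_m)b,\varphi\rangle|\ge1 .
\]
\end{enumerate}
\end{definition}

\subsection{Main results}

We first recall why linearization at the equilibrium cannot succeed. The argument is classical, cf.\ \cite{FR}.

\begin{proposition}\label{prop:muntz}
The linear system $\Sigma(A,0,b)$ is not null controllable with $L^2$-inputs in any time $\tf$.
\end{proposition}

\begin{proof}
Suppose that $u_j$ steers $e_j$ to zero, and let $F_j(z)=\int_0^{\tf}\e^{-z(\tf-s)}u_j(s)\dd s$. Then $\langle b,e_k\rangle F_j(\lambda_k)=-\e^{-\lambda_j\tf}\delta_{jk}$ for all $j,k$. Hence $\langle b,e_k\rangle\ne0$ for all $k$ and the eigenvalues are simple. The function $F_1\neq0$ is bounded and holomorphic on the right half-plane and vanishes at $\lambda_2,\lambda_3,\dots$. The Blaschke condition gives $\sum_k\lambda_k^{-1}<\infty$, which is false for $n\ge2$.
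\end{proof}

\begin{theorem}\label{thm:abstract}
If System \ref{eq:sys} satisfies the pulse condition, then it is small-time locally null controllable.
\end{theorem}

\begin{proof}
In the first three steps $\ell$ is large and fixed, and $\Gamma=N^{-16m}$.

\textbf{STEP I.} We show that each low mode is detected by some sequence of pulses. Choose a continuous function $0\le v_0\le3N$ with integral $1$ and support in $(0,1/N)$. Let $t_0,\dots,t_m\in[K^{-2m},K^{-1}]$ and $\theta\in\{0,1\}^m$. The associated \emph{experiment} is the input $u$ consisting of a pause of length $t_m$, then $\theta_mp$, a pause of length $t_{m-1}$, and so on, ending with $\theta_1p$ and a pause of length $t_0$. Its length is at most $(2m+1)/K$. Its \emph{response} $R_\theta$ is the final value of the solution of $\dot y=Ay+uBy+v_0b$ with $y(0)=0$. Thus
\[
R_\theta=T(t_0)\big(T(\tau)+\theta_1\delta E\big)T(t_1)\cdots T(t_{m-1})\big(T(\tau)+\theta_m\delta E\big)\tilde b,
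\]
where $\tilde b=\int v_0(s)T(t_m-s)b\dd s=T(t_m)b+O(K^{O(1)}/N)$. In particular $\|R_\theta\|\le K^{O(1)}$, and
\[
\sum_{\theta}(-1)^{m-|\theta|}R_\theta=\delta^m\Big(T(t_0)E\cdots ET(t_m)b+O(K^{O(1)}/N)\Big).
\]
Suppose that $\varphi'\in X$ is within distance $1/N$ of a vector in $V_d$ whose norm lies in $[\frac12,1]$. By (P2) there is an experiment with
\begin{equation}\label{eq:detect}
|\langle R_\theta,\varphi'\rangle|\ge2^{-m-2}\delta^m\ge\Gamma .
\end{equation}

\textbf{STEP II.} We concatenate experiments, working backwards in time, until all of $V_d$ is detected. Start with the empty input. Suppose that $i\le K^{1/2}$ experiments have been concatenated to an input $\bar u_i$, of length $s_i\le K^{-1/3}$, and that $z_1,\dots,z_i\in V_d$ have been defined. Consider on $V_d$ the operator
\[
Q_i=\tfrac12\Gamma^2I+\sum_{k\le i}\langle\cdot,z_k\rangle z_k .
\]
If $Q_i\ge\Gamma^2I$, we stop. Otherwise there is a unit vector $\varphi\in V_d$ with $\langle Q_i\varphi,\varphi\rangle<\Gamma^2$. By \eqref{eq:dyson}, the vector $\varphi'=U_{\bar u_i}(s_i)^*\varphi$ differs from $T(s_i)\varphi$ by $O(N^{-5})$. Also $\|T(s_i)\varphi\|\ge\frac12$, because $\lambda_ds_i\to0$. Choose an experiment satisfying \eqref{eq:detect}, place it \emph{before} $\bar u_i$, and set $z_{i+1}=P_dU_{\bar u_i}(s_i)R_\theta$. By the Cauchy--Schwarz inequality,
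\[
\frac{\det Q_{i+1}}{\det Q_i}=1+\langle Q_i^{-1}z_{i+1},z_{i+1}\rangle\ge1+\frac{\langle z_{i+1},\varphi\rangle^2}{\langle Q_i\varphi,\varphi\rangle}\ge2 .
\]
Therefore $2^i(\Gamma^2/2)^d\le\det Q_i\le K^{O(d)}$, which forces $i\le Cd\log N\le K^{o(1)}$. So the procedure stops before $i$ reaches $K^{1/2}$.

Let $\bar u$ be the resulting input and $\bar s\le K^{-1/3}$ its length. Since $\sum_k\langle z_k,\varphi\rangle^2\ge\frac12\Gamma^2\|\varphi\|^2$ on $V_d$, every $z\in V_d$ can be written as $z=\sum_kc_kz_k$ with $|c|\le\sqrt2\|z\|/\Gamma$.

\textbf{STEP III.} Let $J=32m+6$ and $\|y_0\|\le N^{-J}$. Choose $c$ for $z=-P_dU_{\bar u}(\bar s)y_0$. Let $v$ be the input which equals $c_kv_0$ at the beginning of the experiment belonging to $z_k$, and is zero elsewhere. Then $\|v\|_\infty\le N^{16m+2}\|y_0\|$, and the solution of
\[
\dot y_2=Ay_2+\bar uBy_2+vb,\qquad y_2(0)=y_0,
\]
satisfies $P_dy_2(\bar s)=0$ and $\sup\|y_2\|\le CN^{16m+2}\|y_0\|$.

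Let $y_1=y(\cdot\,;0,\bar u)$. By (P1) each pulse adds at most $\e^{-K/2}$ to $y_1$, and the solution operators are uniformly bounded. Hence $\|y_1\|\le\e^{-K/3}$ during all pauses, in particular on the support of $v$ and at time $\bar s$. The remainder $y_3=y(\cdot\,;y_0,\bar u+v)-y_1-y_2$ solves
\[
\dot y_3=Ay_3+(\bar u+v)By_3+vB(y_1+y_2),\qquad y_3(0)=0 .
\]
By \eqref{eq:energy} we get $\|y_3(\bar s)\|\le CN^{32m+4}\|y_0\|^2+\e^{-K/3}$. Thus the state at time $\bar s$ has norm at most $1$, and its component in $V_d$ has norm at most $CN^{-2}\|y_0\|+2\e^{-K/3}$.

Now pause for a time $1/M$. This damps the component orthogonal to $V_d$ by the factor $\e^{-cM^3}$. Since $N_{\ell+1}=\exp((\ell+1)^3M^2)$, the new state has norm at most
\[
\max\{N^{-1}\|y_0\|,\ N_{\ell+1}^{-J}\}.
\]
This \emph{round} takes time at most $2/M$. Its input is continuous, vanishes at both ends, and is bounded by $2N^{-5}$.

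\textbf{STEP IV.} At most $C\ell^2$ rounds of scale $\ell$ bring the norm from $N_\ell^{-J}$ down to $N_{\ell+1}^{-J}$. Start with $\|y_0\|\le N_{\ell_1}^{-J}$ and run through all scales $\ell\ge\ell_1$. The total time is at most $C\sum_{\ell\ge\ell_1}\ell^2/\ell!$. The input is bounded by $2N_{\ell_1}^{-5}$ and tends to zero at the end, so it stays continuous when extended by zero. The mild solution is continuous, hence it vanishes at the final time and remains zero afterwards. It remains to choose $\ell_1$ large in terms of $\tf$ and $\eta$.
\end{proof}

\section{Controlled Fokker--Planck equation}\label{sec:FP}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected domain with smooth boundary, and let $W\in C^\infty(\overline\Omega)$. The diffusion constant in \eqref{eq:FP} has been normalized to $1$ by scaling. Let $\rho_\infty=\e^{-W}/\int_\Omega\e^{-W}\dd x$, and let $\mathcal P$ be the set of probability densities in $L^2(\Omega)$.

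\begin{theorem}\label{thm:FP}
Let $0<\sigma<1$ and $\varepsilon>0$, and let $\alpha_0\in C^\infty(\overline\Omega)$ satisfy $\nabla\alpha_0\cdot\vec n=0$ on $\partial\Omega$. There is $\alpha\in C^{1,\sigma}(\overline\Omega)$ with $\nabla\alpha\cdot\vec n=0$ on $\partial\Omega$ and $\|\alpha-\alpha_0\|_{C^{1,\sigma}}<\varepsilon$ for which \eqref{eq:FP} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $\tf,\eta>0$ there is $r>0$ such that, whenever $\int_\Omega\rho_0\dd x=1$ and $\|\rho_0-\rho_\infty\|_{L^2}\le r$, some $u\in C([0,\tf])$ with $|u|\le\eta$ steers $\rho_0$ to $\rho(\tf)=\rho_\infty$.
\item For every $\eta>0$ there is $\tf>0$ such that the same conclusion holds for all $\rho_0\in\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ISS}
Let $\alpha$ be as in Theorem \ref{thm:FP} and $\eta>0$. There are $\tf>0$, $\gamma_*\in\mathcal K_\infty$ and a map $\mathcal F:\mathcal P\to C([0,\tf])$, bounded by $\eta$, with the following property. For every $\rho_0\in\mathcal P$ and every disturbance $\xi\in L^2_{\rm loc}(0,\infty)$, the solution of \eqref{eq:FP} with
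\[
u(t)=\mathcal F\big(\rho(k\tf)\big)(t-k\tf)+\xi(t),\qquad k\tf\le t<(k+1)\tf,\quad k=0,1,\dots,
\]
satisfies, for all $t\ge0$,
\[
\|\rho(t)-\rho_\infty\|_{L^2}\le\mathbf 1_{[0,3\tf)}(t)\,\gamma_*(\|\rho_0-\rho_\infty\|_{L^2})+\gamma_*\big(\|\xi\|_{L^2(\max\{t-3\tf,0\},t)}\big).
\]
In particular, the closed loop is ISS and integral ISS with respect to $\xi$.
\end{corollary}

To bring \eqref{eq:FP} into abstract form, let $\mathrm d\mu=\rho_\infty\dd x$ and $\dv F=\rho_\infty^{-1}\nabla\cdot(\rho_\infty F)$. From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. The function $f=\rho/\rho_\infty$ solves $\dot f=Af+uB_\alpha f$, where $A=\dv\nabla$ with Neumann boundary conditions and
\[
\langle B_\alpha f,\varphi\rangle=\langle f,B_\alpha^*\varphi\rangle,\qquad B_\alpha^*\varphi=-\nabla\alpha\cdot\nabla\varphi,\qquad\varphi\in H^1(\Omega).
\]
Let $X\subset L^2(\mu)$ be the subspace of functions with mean zero. Then $\|B_\alpha f\|_{X_{-1/2}}\le\|\nabla\alpha\|_\infty\|f\|$, and $y=f-1$ solves \ref{eq:sys} with $B=B_\alpha$ and $b=B_\alpha1$. The eigenvalue bounds hold by Weyl's law. We also use $T$ and $U_u$ on all of $L^2(\mu)$, with $e_0=1$ and $\lambda_0=0$, so that $y(t;0,u)=U_u(t)1-1$.

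The rest of this section is devoted to the construction of $\alpha$ and the verification of the pulse condition. Fix $q>0$ with $2q<1-\sigma$. At scale $\ell$ put
\[
\Lambda=K^{2m+1},\qquad w=K^{-\sqrt\ell},\qquad\gamma=N^{-2+2q},\qquad\omega_0=N^{2-q}.
\]
Then $w=O(K^{-\infty})$, whereas $w^{-1}=N^{o(1)}$. Let $V^\Lambda$ be the span of all $e_k$, $k\ge0$, with $\lambda_k\le\Lambda$, and let $P^\Lambda$ be the orthogonal projection onto it. By \eqref{eq:elliptic}, every $C^k$-norm of a unit vector is at most $K^{o(1)}$ in $V_d$ and at most $K^{O(1)}$ in $V^\Lambda$.

For small $s>0$ choose $\chi_s\in C_c^\infty(\Omega;[0,1])$ which equals $1$ at distance at least $s$ from $\partial\Omega$ and satisfies $\|\chi_s\|_{C^k}\le C_ks^{-k}$. We abbreviate $\chi=\chi_{\e^{-M}}$, so that all derivatives of $\chi$ are at most $K^{o(1)}$.

For $1\le j\le M$ let $\kappa_j=1+j/M$, and let $i(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$. For each $i$, the set $\mathcal J_i$ of tuples $\jj=(j_1,\dots,j_m)$ with $i(j_1)=\dots=i(j_m)=i$ has $d$ elements. Fix a bijection $\jj\mapsto k(\jj)$ from $\mathcal J_i$ onto $\{1,\dots,d\}$. Define
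\begin{align*}
\Pi_\jj(x)&=\cos(\kappa_{j_m}K^mx_i)\prod_{r<m}\sin(\kappa_{j_r}K^rx_i),\qquad\jj\in\mathcal J_i,\\
h_i(x)&=\frac{\chi(x)}{4mM}\sum_{r=1}^m\ \sum_{j:\,i(j)=i}\kappa_j^{-1}\sin(\kappa_jK^rx_i),\qquad h_{n+1}=h_1 .
\end{align*}
Each scale carries a parameter
\[
\zeta=\zeta_\ell\in Z_\ell=\{\zeta\in X\cap V^\Lambda:\|\zeta\|\le w^{1/2}\},
\]
which will be chosen later. All derivatives of $\zeta$ are $O(K^{-\infty})$. The functions $g_i=1+h_i-h_{i+1}+\zeta/n$ therefore satisfy $g_i\ge\frac13$ for large $\ell$, and $\sum_ig_i=n+\zeta$. We define a slow and a fast block by
\begin{align*}
\alpha_\ell^{\rm s}&=K^{-m(2-2q)}\,\chi\sum_{i=1}^n\sum_{\jj\in\mathcal J_i}\kappa_{j_m}^{-2}\,\Pi_\jj\,\partial_ie_{k(\jj)},\\
\alpha_\ell^{\rm f}&=\gamma\,\chi_w\sum_{i=1}^n\sqrt{2g_i}\,\cos(Nx_i),
\end{align*}
and set
\begin{equation}\label{eq:alpha}
\alpha=\alpha_0+\sum_{\ell\ge\ell_0}(\alpha_\ell^{\rm s}+\alpha_\ell^{\rm f}).
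\end{equation}
For every $k$ we have
\begin{equation}\label{eq:blocks}
\|\alpha^{\rm s}_\ell\|_{C^k}\le K^{m(k-2+2q)+o(1)},\qquad\|\alpha_\ell^{\rm f}\|_{C^k}\le N^{k-2+2q+o(1)}.
\end{equation}
By interpolation between $k=1$ and $k=2$, the series converges in $C^{1,\sigma}$, uniformly in the parameters. If $\ell_0$ is large, then $\|\alpha-\alpha_0\|_{C^{1,\sigma}}<\varepsilon$. The blocks have compact support, so $\nabla\alpha\cdot\vec n=0$. All estimates below are uniform in $\ell_0$ and in the parameters $(\zeta_\ell)$.

Fix $0\ne\vartheta\in C_c^\infty((0,1);[0,1])$ and put
\[
p_0(t)=N^{-5}\vartheta(t/w)\cos(\omega_0t),\quad0\le t\le w,\qquad\delta=\tfrac12\gamma^2N^{-10}w\|\vartheta\|_{L^2}^2 .
\]
Then $\delta\ge N^{-14}$ for large $\ell$. The frequency $\omega_0$ is too high for the coarser blocks to follow, but low enough for $\alpha^{\rm f}_\ell$ to be in local equilibrium. The pulse therefore acts through $\alpha_\ell^{\rm f}$ alone. Its effect is described by the symmetric operator $\cC\in L(X_{1/2},X_{-1/2})$ given by
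\[
\langle\cC f,\varphi\rangle=\sum_{i=1}^n\int_\Omega(1+h_i-h_{i+1})\,\partial_if\,\partial_i\varphi\dd\mu .
\]

\begin{lemma}\label{lem:pulse}
For all unit vectors $f,\varphi\in V^\Lambda$,
\begin{multline*}
\delta^{-1}\big\langle(U_{p_0}(w)-T(w))f,\varphi\big\rangle\\
=\langle\cC f,\varphi\rangle+\int_\Omega\zeta\Big(\tfrac1n\nabla f\cdot\nabla\varphi-\tfrac12\dv(f\nabla\varphi)\Big)\dd\mu+O(wK^{O(1)}).
\end{multline*}
\end{lemma}

\begin{proof}
Since $\dim V^\Lambda\le K^{O(1)}$, we may assume $f=e_k$ and $\varphi=e_l$. We extend $\langle\cdot,\cdot\rangle$ bilinearly to complex functions.

\textbf{STEP I.} Let $R=(\ii\omega-A)^{-1}$ and $G(\omega)=\langle RB_\alpha f,B_\alpha^*\varphi\rangle$. As $B_\alpha f\in X_{-1/2}$, we have $|G(\omega)|\le K^{O(1)}$ for all real $\omega$. We claim that on the bands $I_\pm=\pm\omega_0+[-N^q,N^q]$,
\begin{equation}\label{eq:G}
G(\omega)=\pm\frac{c_0}{\ii\omega_0}+\gamma^2\mathcal M+O(\gamma^2N^{-q+o(1)}),
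\end{equation}
where $c_0$ is independent of $\omega$, $|c_0|\le K^{O(1)}$, and
\[
\mathcal M=\int_\Omega\chi_w^2\Big(\sum_ig_i\,\partial_if\,\partial_i\varphi-\tfrac12(n+\zeta)\dv(f\nabla\varphi)\Big)\dd\mu .
\]
Write $\alpha=\alpha^<+\beta+\alpha^>$, where $\beta=\alpha_\ell^{\rm f}$ and $\alpha^>$ contains all blocks of index greater than $\ell$. By \eqref{eq:scales} and \eqref{eq:blocks}, all derivatives of $\alpha^<$ are at most $K^{O(1)}$, and $\|\nabla\alpha^>\|_\infty=O(N^{-\infty})$. So the terms of $G$ which involve $\alpha^>$ are $O(N^{-\infty})$. Three kinds of terms remain.

\emph{Two factors $\alpha^<$.} The functions $\psi=B_{\alpha^<}f=\dv(f\nabla\alpha^<)$ and $\psi'=B_{\alpha^<}^*\varphi$ are smooth, with all derivatives at most $K^{O(1)}$. Put $c_0=\langle\psi,\psi'\rangle$. We have $\ii\omega R=I+AR$ and $|\langle AR\psi,\psi'\rangle|\le|\omega|^{-1}\|\nabla\psi\|\|\nabla\psi'\|$. Hence
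\[
\langle R\psi,\psi'\rangle=\frac{c_0}{\ii\omega}+O(\omega_0^{-2}K^{O(1)})=\pm\frac{c_0}{\ii\omega_0}+O(\omega_0^{-2}N^{q+o(1)}).
\]
This error is admissible because $\omega_0^{-2}=\gamma^2N^{-2q}$.

\emph{Mixed terms.} By a \emph{wave} we mean a sum of a bounded number of terms $a\,\e^{\pm\ii Nx_j}$, where $a\in C_c^\infty(\Omega)$ and all derivatives of $a$ are at most $N^{o(1)}$. Both $(\gamma N^2)^{-1}B_\beta f$ and $(\gamma N)^{-1}B_\beta^*\varphi$ are waves. Elliptic regularity for the equation $AR\psi=\ii\omega R\psi-\psi$ gives $\|R\psi\|_{H^{2j}}\le\omega_0^jK^{O(1)}$ for every $j$, and likewise for $\psi'$. Integrating by parts $2j$ times shows that $\langle R\psi,B_\beta^*\varphi\rangle$ and $\langle B_\beta f,R\psi'\rangle$ are at most $N^{2+o(1)}(\omega_0/N^2)^j$ in modulus. They are thus $O(N^{-\infty})$.

\emph{Two factors $\beta$.} If $\phi$ is a wave, then so is $N^{-1}(A+N^2)\phi$, and
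\[
R\phi=(\ii\omega+N^2)^{-1}\big(\phi+R(A+N^2)\phi\big).
\]
Since $\|R\|\le N^{-1}$, this identity gives $\|R\phi\|\le N^{-2+o(1)}$ for every wave. Using it once more, we obtain
\begin{equation}\label{eq:wave}
R\phi=(\ii\omega+N^2)^{-1}\phi+O(N^{-3+o(1)})\quad\text{in }L^2(\mu).
\end{equation}
From $B_\beta f=A(f\beta)-\dv(\beta\nabla f)$ it follows that
\[
RB_\beta f=-f\beta+\ii\omega R(f\beta)-R\dv(\beta\nabla f).
\]
Apply \eqref{eq:wave} to the waves $\gamma^{-1}f\beta$ and $(\gamma N)^{-1}\dv(\beta\nabla f)$. This yields
\[
RB_\beta f=-\frac{N^2f\beta+\nabla\beta\cdot\nabla f}{\ii\omega+N^2}+O(\gamma N^{-1-q+o(1)}).
\]
We pair this with $B_\beta^*\varphi=-\nabla\beta\cdot\nabla\varphi$, whose norm is at most $\gamma N^{1+o(1)}$. Up to an error $O(\gamma^2N^{-q+o(1)})$, the result is
\[
\frac{N^2}{\ii\omega+N^2}\int_\Omega\Big(N^{-2}(\nabla\beta\cdot\nabla f)(\nabla\beta\cdot\nabla\varphi)-\tfrac12\beta^2\dv(f\nabla\varphi)\Big)\dd\mu .
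\]
The prefactor is $1+O(N^{-q})$. The non-oscillating part of $\beta^2$ is $\gamma^2\chi_w^2(n+\zeta)$. That of $N^{-2}\partial_i\beta\,\partial_j\beta$ is $\delta_{ij}\gamma^2\chi_w^2g_i+O(\gamma^2N^{-1+o(1)})$. The oscillating parts contribute $O(N^{-\infty})$. This proves \eqref{eq:G}.

\textbf{STEP II.} By \eqref{eq:dyson}, $U_{p_0}(w)-T(w)=U^{(1)}+U^{(2)}+O(N^{-15})$, and $N^{-15}\le\delta/N$. Since $\omega_0w\ge N$ and $\Lambda w\le1$, repeated integration by parts gives
\[
\langle U^{(1)}f,\varphi\rangle=\langle B_\alpha f,\varphi\rangle\int_0^wp_0(s)\,\e^{-\lambda_l(w-s)-\lambda_ks}\dd s=O(N^{-\infty}).
\]
Let $p_1(s)=p_0(s)\e^{-\lambda_ks}$ and $p_2(s)=p_0(s)\e^{\lambda_ls}$. The function $t\mapsto\langle T(t)B_\alpha f,B_\alpha^*\varphi\rangle$ is integrable on $(0,\infty)$, and its Fourier transform is $G$. By Plancherel's theorem,
\[
\langle U^{(2)}f,\varphi\rangle=\frac{\e^{-\lambda_lw}}{2\pi}\int_\R G(\omega)\,\hat p_1(\omega)\overline{\hat p_2(\omega)}\dd\omega .
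\]
Split the cosine in $p_0$ into its two exponentials. As $w^{-1}=N^{o(1)}$, the Fourier transforms of the two parts are supported in $I_+$ and $I_-$, up to errors $O(N^{-\infty})$ in $L^2$. Hence only $I_\pm$ matter, and for both signs
\[
\frac1{2\pi}\int_{I_\pm}\hat p_1\overline{\hat p_2}\dd\omega=\frac{N^{-10}}4\int_0^w\vartheta(s/w)^2\e^{(\lambda_l-\lambda_k)s}\dd s+O(N^{-\infty}).
\]
So the contributions of $\pm c_0/(\ii\omega_0)$ in \eqref{eq:G} cancel up to $O(N^{-\infty})$. The error term in \eqref{eq:G} is handled by $\gamma^2\|p_1\|_{L^2}\|p_2\|_{L^2}\le C\delta$. We arrive at
\[
\delta^{-1}\langle U^{(2)}f,\varphi\rangle=\mathcal M\,(1+O(\Lambda w))+O(N^{-q+o(1)}).
\]
Replacing $\chi_w$ by $1$ changes $\mathcal M$ by $O(wK^{O(1)})$. Finally, $\int_\Omega\dv(f\nabla\varphi)\dd\mu=0$ by the boundary condition for $\varphi$. The assertion follows.
\end{proof}

We can now choose the parameters so that every pulse returns the low modes exactly to equilibrium.

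\begin{lemma}\label{lem:fix}
If $\ell_0$ is large, there are $\zeta_\ell\in Z_\ell$ such that the shape function \eqref{eq:alpha} satisfies $P^\Lambda(U_{p_0}(w)1-1)=0$ at every scale $\ell\ge\ell_0$.
\end{lemma}

\begin{proof}
The set $Z=\prod_{\ell\ge\ell_0}Z_\ell$ is convex and compact in the product topology. Define a map $\Psi$ on $Z$ by
\[
\Psi_\ell=\zeta_\ell+2\delta^{-1}A^{-1}P^\Lambda\big(U_{p_0}(w)1-1\big)\in X\cap V^\Lambda .
\]
The series \eqref{eq:alpha} converges in $C^1$ uniformly on $Z$, so $\alpha$ depends continuously on $(\zeta_\ell)$. By \eqref{eq:energy}, each $\Psi_\ell$ is continuous. Lemma \ref{lem:pulse} with $f=1$ gives
\[
\delta^{-1}P^\Lambda\big(U_{p_0}(w)1-1\big)=-\tfrac12A\zeta_\ell+O(wK^{O(1)}).
\]
Hence $\|\Psi_\ell\|\le wK^{O(1)}\le w^{1/2}$ for all $\ell\ge\ell_0$, provided that $\ell_0$ is large. By the Schauder--Tychonoff theorem, $\Psi$ has a fixed point in $Z$.
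\end{proof}

It remains to show that products of $\cC$ and the semigroup, applied to $b$, detect all of $V_d$. Each factor $\cC$ offers $M/n$ spatial frequencies per direction, and the waiting times select one of them. Thus $m$ factors offer $d$ choices, one for each eigenfunction stored in $\alpha^{\rm s}_\ell$.

\begin{lemma}\label{lem:rank}
For large $\ell$ and every unit vector $\varphi\in V_d$ there are $t_0,\dots,t_m\in[2K^{-2m},K^{-1}]$ such that
\[
|\langle T(t_0)\cC T(t_1)\cC\cdots\cC T(t_m)b,\varphi\rangle|\ge2 .
\]
\end{lemma}

\begin{proof}
\textbf{STEP I.} The points $\e^{-\kappa_j^2}\in[\e^{-4},\e^{-1}]$ are $c/M$-separated. By Lagrange interpolation there are polynomials $L_j$ of degree at most $M+1$, divisible by the square of the variable, with $L_j(\e^{-\kappa_{j'}^2})=\delta_{jj'}$. The moduli of their coefficients sum to at most $(CM)^M=K^{o(1)}$. Put $F_{r,j}=L_j(T(K^{-2r}))$.

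Let $1\le r\le m$, and let $f\in D(A)$ satisfy $\|f\|_{H^k}\le K^{(r-1)k+o(1)}$ for all $k\ge0$. We claim that $f'=-4mMK^{1-2r}F_{r,j}\cC f$ satisfies
\begin{equation}\label{eq:mod}
\begin{gathered}
\big\|f'-K^{1-r}\chi\cos(\kappa_jK^rx_{i(j)})\,\partial_{i(j)}f\big\|\le K^{-1+o(1)},\\
\|f'\|_{H^k}\le K^{rk+o(1)}\quad\text{for all }k\ge0 .
\end{gathered}
\end{equation}
Write $\cC=-A+\sum_{r'=1}^m\cC_{r'}$, where $\cC_{r'}$ collects the terms of the $h_i$ with frequencies $\kappa_{j'}K^{r'}$. Direct differentiation shows that $\|Af\|$, and $\|\cC_{r'}f\|$ for $r'<r$, are at most $K^{2r-2+o(1)}$.

For $r'>r$ we test against $\psi=T(K^{-2r})\psi_0$ with $\|\psi_0\|=1$, and integrate the sines by parts once. This gives
\[
|\langle\cC_{r'}f,\psi\rangle|\le K^{-r'+o(1)}\big(\|f\|_{H^2}\|\psi\|_{H^1}+\|f\|_{H^1}\|\psi\|_{H^2}\big)\le K^{2r-2+o(1)}.
\]
Hence $\|T(K^{-2r})\cC_{r'}f\|\le K^{2r-2+o(1)}$.

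For $r'=r$, the leading term arises when $\partial_i$ falls on a sine in $h_i$. The sines in $h_{i+1}$ do not depend on $x_i$, since $n\ge2$. Thus, in $L^2(\mu)$,
\[
\cC_rf=-\frac{K^r}{4mM}\sum_{j'=1}^M\phi_{j'}+O(K^{2r-2+o(1)}),\qquad\phi_{j'}=\chi\cos(\kappa_{j'}K^rx_{i(j')})\,\partial_{i(j')}f .
\]
We have $\|\phi_{j'}\|\le K^{r-1+o(1)}$ and $\|(A+\kappa_{j'}^2K^{2r})\phi_{j'}\|\le K^{3r-2+o(1)}$. The function $\lambda\mapsto L_j(\exp(-\lambda K^{-2r}))$ has Lipschitz constant at most $K^{-2r+o(1)}$ on $[0,\infty)$. By the spectral theorem,
\[
\|F_{r,j}\phi_{j'}-\delta_{jj'}\phi_{j'}\|\le K^{r-2+o(1)}.
\]
Together these estimates prove the first part of \eqref{eq:mod}. They also show that $\|T(K^{-2r})\cC f\|\le K^{2r-1+o(1)}$. Since $F_{r,j}$ contains a second factor $T(K^{-2r})$, the second part follows from \eqref{eq:elliptic}.

\textbf{STEP II.} Fix $\jj\in\mathcal J_i$. Let $f_0=T(K^{-2})\varphi$, and obtain $f_r$ from $f_{r-1}$ as in STEP I, with $j=j_r$. For $r\ge1$ we claim that $\|f_r-\tilde f_r\|\le K^{-1+o(1)}$, where
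\[
\tilde f_r=\chi^r\,\partial_i\varphi\,\cos(\kappa_{j_r}K^rx_i)\prod_{r'<r}\big(-\kappa_{j_{r'}}\sin(\kappa_{j_{r'}}K^{r'}x_i)\big).
\]
For $r=1$ this follows from \eqref{eq:mod} and $\|f_0-\varphi\|_{H^1}\le K^{-2+o(1)}$. Assume it for some $r<m$. Both $f_r$ and $\tilde f_r$ have $H^k$-norm at most $K^{rk+o(1)}$ for every $k$. Interpolating between $L^2$ and $H^k$, with $k$ arbitrarily large, we get $\|f_r-\tilde f_r\|_{H^1}\le K^{r-1+o(1)}$. In $K^{-r}\partial_i\tilde f_r$, all terms except the one with the differentiated cosine are $O(K^{-1+o(1)})$. So \eqref{eq:mod} yields the claim for $r+1$. In particular,
\begin{equation}\label{eq:fm}
f_m=c_\jj\,\chi^m\,\Pi_\jj\,\partial_i\varphi+O(K^{-1+o(1)}),\qquad1\le|c_\jj|\le2^m .
\end{equation}

\textbf{STEP III.} We compute $\langle f_m,b\rangle=-\int\nabla f_m\cdot\nabla\alpha\dd\mu$ block by block. The function $\alpha_0$ and the blocks of index less than $\ell$ have $C^2$-norm at most $K^{o(1)}$ in total. After an integration by parts they contribute at most $K^{o(1)}$. The gradient of $\alpha_\ell^{\rm f}$ and of all later blocks is $O(K^{-\infty})$, and so is their contribution. The slow block satisfies
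\[
A\alpha_\ell^{\rm s}=-K^{2mq}\Big(\chi\sum_{i'}\sum_{\jj'\in\mathcal J_{i'}}\Pi_{\jj'}\,\partial_{i'}e_{k(\jj')}+O(K^{-1+o(1)})\Big).
\]
Expand $\Pi_\jj\Pi_{\jj'}$ into plane waves. If $i'=i$, the frequencies are $\sum_r(\pm\kappa_{j_r}\pm\kappa_{j'_r})K^r$, and each coefficient is either zero or has modulus in $[1/M,4]$. If $i'\ne i$, all frequencies have modulus at least $K^m/2$. Hence $\Pi_\jj\Pi_{\jj'}$ is $2^{-m}\delta_{\jj\jj'}$ plus a bounded number of plane waves with frequencies of modulus at least $K/(2M)$. One integration by parts and \eqref{eq:fm} give
\[
\langle f_m,A\alpha_\ell^{\rm s}\rangle=-K^{2mq}\big(2^{-m}c_\jj\,S_{i,k(\jj)}+O(K^{-1+o(1)})\big),\qquad S_{i,k}=\int_\Omega\chi^{m+1}\partial_i\varphi\,\partial_ie_k\dd\mu .
\]
The set where $\chi\ne1$ has measure $O(\e^{-M})$, while $\|\nabla\varphi\|_\infty$ is bounded by a power of $M$. Therefore
\[
\sum_{i=1}^n\sum_{k=1}^d\langle\varphi,e_k\rangle S_{i,k}=\int_\Omega\chi^{m+1}|\nabla\varphi|^2\dd\mu\ge\frac{\lambda_1}2 .
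\]
So we can choose $i$ and $\jj\in\mathcal J_i$ with $|S_{i,k(\jj)}|\ge\lambda_1/(2n\sqrt d)$, and then $|\langle f_m,b\rangle|\ge K^{2mq-o(1)}$.

Finally, $f_m$ is a linear combination of vectors $T(t_m)\cC\cdots T(t_1)\cC T(t_0)\varphi$, where $t_0=K^{-2}$ and $2K^{-2r}\le t_r\le(M+1)K^{-2r}$ for $r\ge1$. The moduli of the coefficients sum to at most $K^{-m^2+o(1)}$. One of these vectors therefore has a pairing with $b$ of modulus at least $2$. The assertion follows by the symmetry of $\cC$ and $T(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FP}]
Let $\alpha$ be given by Lemma \ref{lem:fix}. Put $t_*=\frac12K^{-2m}$, and let $p$ be the pulse $p_0$, preceded and followed by a pause of length $t_*$. Its length is $\tau=2t_*+w\le K^{-1}$.

The operator $T(t_*)$ has norm at most $\e^{-\Lambda t_*}=\e^{-K/2}$ on the orthogonal complement of $V^\Lambda$. Since $y(\tau;0,p)=T(t_*)(U_{p_0}(w)1-1)$ and $\|U_{p_0}(w)1-1\|\le CN^{-5}$, Lemma \ref{lem:fix} gives (P1).

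Next, both $w$ and $\|\zeta\|$ are $O(K^{-\infty})$, and so is $\delta^{-1}\e^{-K/2}$. Hence Lemma \ref{lem:pulse} shows that
\[
E=\delta^{-1}T(t_*)\big(U_{p_0}(w)-T(w)\big)T(t_*)=T(t_*)\cC T(t_*)+O(K^{-\infty})\quad\text{in }L(X).
\]
In particular $\|E\|\le CK^{2m}$. Take the times from Lemma \ref{lem:rank}, shorten $t_0$ and $t_m$ by $t_*$, and shorten the others by $2t_*$. The new times lie in $[K^{-2m},K^{-1}]$ and satisfy (P2). Theorem \ref{thm:abstract} now gives (i).

For (ii), apply the input zero first. By \eqref{eq:nash}, all of $\mathcal P$ is mapped into a bounded subset of $L^2$ at time $1$. After that, $\|f-1\|$ decays like $\e^{-\lambda_1t}$. So all solutions enter the ball from (i) at a common time. The inputs of Theorem \ref{thm:abstract} start at zero, hence the concatenation is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ISS}]
Take $\tf$ from Theorem \ref{thm:FP} (ii), and let $\mathcal F(\rho_0)$ be an input bounded by $\eta$ which steers $\rho_0$ to $\rho_\infty$. By (i) we can arrange that $\|\mathcal F(\rho_0)\|_\infty\le\gamma_0(\|\rho_0/\rho_\infty-1\|)$ for some $\gamma_0\in\mathcal K$. The closed-loop solution stays in $\mathcal P$.

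Write $y_k=y(k\tf)$ and $D=\|\xi\|_{L^2(\max\{t-3\tf,0\},t)}$, and let $k\tf\le t<(k+1)\tf$. By \eqref{eq:energy},
\begin{equation}\label{eq:step}
\|y(t)\|\le C\e^{CD^2}\big(\|y_k\|+\gamma_0(\|y_k\|)+D\big).
\end{equation}
If $t<3\tf$, the same estimate applies on the preceding sampling intervals. It bounds $\|y(t)\|$ by a continuous function $H(\|y_0\|,D)$ which increases in both variables and vanishes at the origin. Such a function is at most $H(\|y_0\|,\|y_0\|)+H(D,D)$.

Now let $k\ge3$. Applying \eqref{eq:nash} on $[(k-2)\tf,(k-1)\tf]$ gives $\|f((k-1)\tf)\|\le C\e^{CD^2}$. Let $\tilde f$ be the undisturbed solution starting from this state. Then $\sup\|\tilde f\|\le C\e^{CD^2}$ on $[(k-1)\tf,k\tf]$, and $\tilde f(k\tf)=1$. The difference $z=f-\tilde f$ solves $\dot z=Az+uB_\alpha z+\xi B_\alpha\tilde f$ with initial value zero. By \eqref{eq:energy}, $\|y_k\|\le CD\e^{CD^2}$. Inserting this into \eqref{eq:step} bounds $\|y(t)\|$ by a $\mathcal K_\infty$-function of $D$ alone, which proves the estimate.

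ISS and integral ISS follow from $D\le\sqrt{3\tf}\,\|\xi\|_{L^\infty(0,t)}$, $D^2\le\int_0^t\xi^2\dd s$ and $\mathbf 1_{[0,3\tf)}(t)\le\e^{3\tf-t}$.
\end{proof}

\begin{remark}\label{rem:reg}
\begin{enumerate}[label=(\arabic*)]
\item The same $\alpha$ serves for all times, input bounds and initial values.
\item The restriction $\sigma<1$ enters through \eqref{eq:G}. The effect $\gamma^2$ of the fast block has to dominate the effect $\omega_0^{-2}$ of the coarser blocks, while $\omega_0\ll N^2$. This forces $\gamma\gg N^{-2}$. In \cite{HJS} the assumption $\alpha\in H^2$ makes the additive control operator bounded. Here $b\in X_{-1/2}$, so this operator is still $L^2$-admissible and the abstract theory of \cite{HJS} applies.
\end{enumerate}
\end{remark}

\section{Conclusion}

With one scalar input in dimension $n\ge2$, the linearized Fokker--Planck equation is never null controllable. For suitable shape functions the bilinear equation nevertheless reaches its equilibrium exactly, and the transient in the ISS estimate can be removed after a finite time. The bilinear term, which is a perturbation in the usual stability analysis, is what makes this possible.

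Our argument leaves open whether $\alpha$ can be taken in $H^2$ or smoother, whether large inputs allow an arbitrarily short time for all initial densities, and whether the sampled feedback can be replaced by a continuous one.

\section{Appendix}

We collect the standard estimates used above.

Let $u\in L^2(0,t)$ and $g\in L^2(0,t;X_{-1/2})$. The equation $\dot y=Ay+uBy+g$ has a unique mild solution in $C([0,t];X)$, which also belongs to $L^2(0,t;X_{1/2})$. Testing with $y$ and applying the inequalities of Young and Gronwall gives
\begin{equation}\label{eq:energy}
\sup_{[0,t]}\|y\|^2\le\exp\big(\|B\|^2\|u\|^2_{L^2(0,t)}\big)\Big(\|y(0)\|^2+\|g\|^2_{L^2(0,t;X_{-1/2})}\Big).
\end{equation}
Define $U^{(0)}=T$ and $U^{(j)}(t)=\int_0^tu(s)T(t-s)BU^{(j-1)}(s)\dd s$. Since $\|T(t)\|_{L(X_{-1/2},X)}\le t^{-1/2}$, iterating the variation of constants formula shows that, for $t\le1$ and $\|u\|_\infty\le1$,
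\begin{equation}\label{eq:dyson}
\Big\|U_u(t)-\sum_{j=0}^kU^{(j)}(t)\Big\|\le C_k\|u\|_\infty^{k+1}.
\end{equation}
In Section \ref{sec:FP} both estimates hold on all of $L^2(\mu)$, with constants depending only on $\|\nabla\alpha\|_\infty$.

Elliptic regularity for the Neumann problem gives $\|f\|_{H^{2k}}\le C_k\|(I-A)^kf\|$ on $D(A^k)$. By interpolation and the Sobolev embedding,
\begin{equation}\label{eq:elliptic}
\|T(t)f\|_{H^k}\le C_kt^{-k/2}\|f\|,\qquad\|\varphi\|_{C^k}\le C_k\lambda^{(k+n)/2}\|\varphi\|,
\end{equation}
for $0<t\le1\le\lambda$ and all $\varphi$ in the span of the eigenfunctions with $\lambda_j\le\lambda$.

Finally, the equation $\dot f=Af+uB_\alpha f$ preserves $\int f\dd\mu$. It also preserves positivity, as one sees by testing with the negative part of $f$. Testing with $f$ gives $\frac{\mathrm d}{\mathrm dt}\|f\|^2+\|\nabla f\|^2\le Cu^2\|f\|^2$. If $f\ge0$ and $\int f\dd\mu=1$, Nash's inequality \cite{Na} on a bounded smooth domain reads $\|f\|^{2+4/n}\le C(\|\nabla f\|^2+\|f\|^2)$. Hence $Y=\|f\|^2\exp(-\int_0^t(1+Cu^2)\dd s)$ satisfies $\dot Y\le-cY^{1+2/n}$, and therefore
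\begin{equation}\label{eq:nash}
\|f(t)\|\le Ct^{-n/4}\exp\big(t+C\|u\|_{L^2(0,t)}^2\big),\qquad t>0 .
\end{equation}

\end{document}
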